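# FORQ-based Synthesis of Codes Generating ω-Regular Languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set $C$ of finite words generates the language $C^\omega$ of its infinite products. We solve the long-standing problem of deciding whether an ω-regular language is generated by a code, together with its variant for ω-codes. For languages given by Büchi automata both problems are NEXPTIME-complete. Moreover, whenever a solution exists, some solution is recognized by a deterministic automaton of singly exponential size. We use the families of right quasiorders (FORQs) of Doveri, Ganty and Mazzocchi to enclose an arbitrary generator in a small regular one. We then show that a generator is a code exactly when the copies of the language that it induces overlap on null sets. These two facts turn the search for a code into a game on a finite graph.

**Keywords:** Büchi automata · Codes · ω-powers · Quasiorders

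## 1 Introduction

Languages of the form $C^\omega$ are the building blocks of ω-regular expressions, and they also describe the infinite messages that can be written with a dictionary $C$. Many dictionaries give the same messages, so it is natural to look for an unambiguous one. The dictionary is a *code* when finite messages have unique factorizations, and an *ω-code* when infinite messages do [6, 18].

In this paper we show how to decide whether a given ω-regular language $L$ is generated by a code, or by an ω-code, and how to construct one.

Litovsky and Timmerman [13] proved in 1987 that one can decide whether $L$ has a generator at all, and that $L$ has finitely many maximal generators, all regular. The question of generation by codes grew out of their work. It has been studied for restricted codes, such as prefix codes [12] and codes with bounded deciphering delay [5]. It has also been studied for restricted inputs, whose greatest generator is free [9] or has a single defining relation [19]. The general question is posed as open in [10, 19] and, to our knowledge, has remained so for both kinds of codes.

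The difficulty is that the unknown set $C$ need not be finite or even regular, while two of the requirements on it involve arbitrarily long products of its words. These are the inclusion $C^\omega\subseteq L$ and unique factorization.

For the inclusion we turn to the work of Doveri, Ganty and Mazzocchi [7]. They compare the periods of candidate counterexamples using a family of quasiorders, one for each stem, and discard the subsumed periods. We use the same family in the opposite direction: we *add* to a generator every word that is subsumed after each stem. The result is again a generator, and it is regular.

For unique factorization we equip $L$ with a Hausdorff measure. We prove that a generator $C$ is a code iff the sets $cL$, for $c\in C$, have pairwise null intersections. After these two steps, all the requirements on $C$ can be checked along the branches of the tree $\Sigma^*$.

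Our contributions are as follows.

- We reduce the problem to three conditions on branches, which depend on a regular set $E$ and a set of states $Z$ (Section 3).
- We obtain $E$ from the structural FORQ of the input automaton (Section 4).
- We obtain $Z$ from a measure-theoretic characterization of the generators that are codes (Section 5).
- We prove that regular solutions with $2^{O(n^2)}$ states suffice, and derive a decision procedure (Section 6).
- We prove that both problems are NEXPTIME-complete, as is the existence of an unrestricted generator (Section 7).

## 2 Preliminaries

**Languages and codes.** Let $\Sigma$ be a finite alphabet. A set $C\subseteq\Sigma^+$ is a *code* if every word of $C^+$ has a unique factorization into words of $C$. It is an *ω-code* if the same holds for every word of $C^\omega$, and a *prefix code* if none of its words is a proper prefix of another. Every ω-code is a code. We call $C$ a *generator* of $L\subseteq\Sigma^\omega$ if $C^\omega=L$. The *cone* of a word $c$ is the set $cL$.

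**Automata.** A Büchi automaton (BA) is a tuple $\mathcal B=(Q,q_I,\Delta,F)$. We write $q\xrightarrow{v}q'$ if some path from $q$ to $q'$ reads $v$, and $q\xrightarrow{v}_Fq'$ if some such path visits $F$. We let
$$\mathrm{Tgt}(u)=\{q\mid q_I\xrightarrow{u}q\}.$$
The language accepted from state $q$ is $L_q$.

A deterministic parity automaton (DPA) accepts when the largest priority visited infinitely often is even. A BA with $n$ states can be converted, in exponential time, into a DPA with $2^{O(n\log n)}$ states and $O(n)$ priorities [16].

**Games.** Consider a game on a finite graph with $N$ vertices in which one player has a Rabin objective with $k$ pairs. If she has a winning strategy, then she has a positional one [11], and it can be computed in time $(Nk)^{O(k)}$ [17]. A disjunction of parity conditions is a Rabin condition.

**Measures.** For $W\subseteq\Sigma^*$ and $0<z\le1$, let $W(z)=\sum_{w\in W}z^{|w|}$. The Hausdorff outer measure with parameter $z$ is
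$$\mu_z(X)=\lim_{k\to\infty}\ \inf\{U(z)\mid U\subseteq\Sigma^{\ge k},\ X\subseteq U\Sigma^\omega\}.$$
It is a measure on the Borel sets, which include the ω-regular languages. Three properties follow directly from the definition.

- **(M1)** $\mu_z(uX)=z^{|u|}\mu_z(X)$ for every finite word $u$.
- **(M2)** For $W\subseteq\Sigma^+$, we have $\mu_z(W^\omega)\le\liminf_k W(z)^k$. Indeed, the words of $W^k$ cover $W^\omega$.
- **(M3)** If a probability measure $\nu$ satisfies $\nu(X)=1$ and $\nu(u\Sigma^\omega)\le\kappa z^{|u|}$ for all $u$, then $\mu_z(X)\ge1/\kappa$.

## 3 Foundations of our Approach

Fix a BA $\mathcal B$ with $n$ states and let $L=L(\mathcal B)$. The empty language is generated by the empty ω-code, so we assume $L\neq\emptyset$.

**Lemma 1.** *A set $C\subseteq\Sigma^+$ generates $L$ iff $C^\omega\subseteq L$ and $L\subseteq CL$. A generator is an ω-code iff the cones of its words are pairwise disjoint.*

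*Proof.* A generator satisfies $L=CL$. Conversely, if $L\subseteq CL$, then from any word of $L$ we can repeatedly remove a prefix in $C$ while staying in $L$. Hence $L\subseteq C^\omega$.

Now let $C$ be a generator. A word lies in $cL$, for $c\in C$, iff it has a factorization starting with $c$. So the cones are disjoint iff first factors are unique. By induction, this holds iff whole factorizations are unique. ∎

Two cones can meet only if one of the two words is a prefix of the other. In that case their intersection can be read off the automaton:
$$cL\cap ctL=ct\bigcup_{q\in\mathrm{Tgt}(t)}(L_q\cap L).\tag{1}$$
This suggests controlling overlaps by forbidding some states.

**Definition 2 (Detection).** Let $Z\subseteq Q$. A set $C$ is *$Z$-sparse* if $\mathrm{Tgt}(t)\cap Z=\emptyset$ whenever $c\in C$, $ct\in C$ and $t\ne\varepsilon$. We say that $Z$ *detects codes* (resp. *ω-codes*) if a generator of $L$ is a code (resp. an ω-code) exactly when it is $Z$-sparse.

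By Lemma 1 and (1), the set $Z_\omega=\{q\mid L_q\cap L\ne\emptyset\}$ detects ω-codes. We prove in Section 5 that some set detects codes.

**Definition 3 (Admissibility).** Let $E\subseteq\Sigma^+$ and $Z\subseteq Q$. A set $C$ is *$(E,Z)$-admissible* if $C\subseteq E$, $L\subseteq CL$, and $C$ is $Z$-sparse.

None of these three conditions involves a product of words of $C$. Yet they capture our problem. If $E$ generates $L$ and $Z$ detects codes, then for all $C\subseteq E$,
$$C\text{ is a code generating }L\iff C\text{ is }(E,Z)\text{-admissible}.\tag{†}$$
The same holds for ω-codes.

*Proof of (†).* We have $C^\omega\subseteq E^\omega=L$. By Lemma 1, $C$ therefore generates $L$ iff $L\subseteq CL$. Definition 2 gives the rest. ∎

**Example 4.** Let $C=\{a,ab,bb\}$. It is a code, since none of its words is a suffix of another. It generates
$$L=(bb)^*a\{a,b\}^\omega\cup\{b^\omega\}.$$
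A BA for $L$ has three states, all accepting. The initial state $q_0$ and the state $q_1$ are exchanged by $b$, the letter $a$ leads from $q_0$ to $q_2$, and $q_2$ loops on both letters. The cones $aL$ and $abL$ share exactly one word, $ab^\omega$.

No ω-code $C'$ generates $L$. Indeed, for each word $u$, at most one word $ub^i$ belongs to $C'$, since the cones of all these words contain $ub^\omega$. Build $w=ab^{m_1}ab^{m_2}\cdots\in L$ from left to right. After each prefix $u$ ending in $a$, choose the next exponent so that its parity differs from that of $i$, if $i$ exists. Then $w\notin C'L$.

## 4 Defining Envelopes from the Structure of an Automaton

To use (†) we need a small regular generator $E$ that contains a solution. We recall the period quasiorders of the structural FORQ of $\mathcal B$ [7]. For $X\subseteq Q$, let
$$\mathrm{Cxt}(X,v)=\{(q,q',k)\in X\times Q\times\{\bot,\top\}\mid q\xrightarrow{v}q',\text{ and }q\xrightarrow{v}_Fq'\text{ if }k=\top\}.$$
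For each stem $u$, define
$$v\ll_u v'\iff \mathrm{Cxt}(\mathrm{Tgt}(u),v)\subseteq\mathrm{Cxt}(\mathrm{Tgt}(u),v').$$

The preservation property in [7] replaces the period of an ultimately periodic word. We need a version in which the factor and the quasiorder both change at every step.

**Lemma 5.** *Let $c_0,c_1,\dots$ and $v_0,v_1,\dots$ be nonempty words with $c_i\ll_{c_0\cdots c_{i-1}}v_i$ for all $i$. If $c_0c_1\cdots\in L$, then $v_0v_1\cdots\in L$.*

*Proof.* Take an accepting run on $c_0c_1\cdots$. Let $q_i$ be its state after $u_i=c_0\cdots c_{i-1}$. Let $k_i=\top$ if the run visits $F$ while reading $c_i$, and $k_i=\bot$ otherwise. Since $q_i\in\mathrm{Tgt}(u_i)$, we have
$$(q_i,q_{i+1},k_i)\in\mathrm{Cxt}(\mathrm{Tgt}(u_i),c_i)\subseteq\mathrm{Cxt}(\mathrm{Tgt}(u_i),v_i).$$
The corresponding paths on the words $v_i$ form a run from $q_I$. It is accepting because $k_i=\top$ infinitely often. ∎

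**Definition 6 (Envelope).** The *envelope* of $C\subseteq\Sigma^+$ is
$$\mathrm{Env}(C)=\{v\in\Sigma^+\mid \text{for every }u\in C^*\text{ there is }c\in C\text{ with }c\ll_u v\}.$$

The word $c$ may depend on the stem $u$. Section 8 shows what is gained by this.

**Proposition 7.** *Let $C$ be any generator of $L$. Then $\mathrm{Env}(C)$ contains $C$, generates $L$, and is recognized by a deterministic finite automaton (DFA) with at most $3^{n^2}+1$ states.*

*Proof.* Reflexivity gives $C\subseteq\mathrm{Env}(C)$, so $L\subseteq\mathrm{Env}(C)^\omega$.

Conversely, let $v_0,v_1,\dots\in\mathrm{Env}(C)$. Choose inductively $c_i\in C$ with $c_i\ll_{c_0\cdots c_{i-1}}v_i$. Since $c_0c_1\cdots\in L$, Lemma 5 gives $v_0v_1\cdots\in L$.

Finally, $\mathrm{Cxt}(X,v)$ is the restriction of $\mathrm{Cxt}(Q,v)$ to the triples starting in $X$. So whether a nonempty word $v$ belongs to $\mathrm{Env}(C)$ depends only on $\mathrm{Cxt}(Q,v)$. This set takes at most $3^{n^2}$ values, and together with a letter $a$ it determines $\mathrm{Cxt}(Q,va)$. These values, with a separate initial state, form the DFA. ∎

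In Example 4, all nonempty words are equivalent for the stems that reach $q_2$. The stems that reach $q_0$ exclude the words that do not lead from $q_0$ to $q_0$ or $q_2$. Hence $\mathrm{Env}(C)=(bb)^+\cup(bb)^*a\{a,b\}^*$.

## 5 Detecting Codes from Overlaps

The cones of a code may overlap, as Example 4 shows. We prove that the overlaps are negligible for a measure that depends on $L$ only. The next two lemmas are known in substance from the work of Merzenich and Staiger [14]. We include proofs in the form that we need.

**Lemma 8.** *For every nonempty regular prefix code $V\subseteq\Sigma^+$, there is $\lambda_V\in(0,1]$ with $V(\lambda_V)=1$. It satisfies $\mu_{\lambda_V}(V^\omega)>0$, and $\mu_z(V^\omega)=0$ for all $z<\lambda_V$.*

*Proof.* The series $V(z)$ is rational, has nonnegative integer coefficients, and vanishes at $0$. If $V$ is finite, then $V(1)\ge1$. Otherwise the radius of convergence is at most $1$ and is a pole, by Pringsheim's theorem. In both cases $V(\lambda)=1$ for some $\lambda\in(0,1]$. For $z<\lambda$ we have $V(z)<1$, so $\mu_z(V^\omega)=0$ by (M2).

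Draw words of $V$ independently, choosing $v$ with probability $\lambda^{|v|}$, and let $\nu$ be the law of their infinite product. A prefix $u$ of a word of $V^\omega$ can be written uniquely as $v_1\cdots v_jp$, where each $v_i\in V$ and $p$ is a proper prefix of a word of $V$. As $V$ is a prefix code,
$$\nu(u\Sigma^\omega)=\lambda^{|u|}\cdot(p^{-1}V)(\lambda),\qquad\text{where }p^{-1}V=\{s\mid ps\in V\}.$$
Each value $(p^{-1}V)(\lambda)$ is finite, being at most $\lambda^{-|p|}$. There are finitely many such values because $V$ is regular. Hence (M3) applies. ∎

**Lemma 9.** *There is $\lambda\in(0,1]$ such that $\mu_\lambda(L)>0$, and $\mu_z(L)=0$ for all $z<\lambda$.*

*Proof.* Take a DPA for $L$. For a reachable state $p$ of even priority, let $U_p$ be the set of words leading to $p$. Let $V_p$ be the set of nonempty words that lead from $p$ to a first return to $p$ without meeting a larger priority. Each $V_p$ is a regular prefix code, and $L=\bigcup_pU_pV_p^\omega$.

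Let $\lambda$ be the least $\lambda_{V_p}$ among the nonempty $V_p$. The claim follows from Lemma 8, (M1) and countable subadditivity. ∎

From now on $\lambda$ denotes this number, and $\mu=\mu_\lambda$. Next we prove a Kraft–McMillan inequality relative to $L$.

**Lemma 10.** *If $C$ is a code and $C^\omega\subseteq L$, then $C(\lambda)\le1$.*

*Proof.* Let $k\ge1$ and $V=C^*\cap\Sigma^k$. If $V$ is nonempty, it is a finite prefix code with $\lambda_V=|V|^{-1/k}$. Since $V^\omega\subseteq L$, Lemma 8 gives $\mu_{\lambda_V}(L)>0$, so $\lambda_V\ge\lambda$. Thus $|C^*\cap\Sigma^k|\le\lambda^{-k}$ for all $k$.

For $z<\lambda$, unique factorization now yields
$$\sum_{j\ge0}C(z)^j=C^*(z)\le\sum_{k\ge0}(z/\lambda)^k<\infty.$$
Hence $C(z)<1$. Let $z$ increase to $\lambda$. ∎

**Proposition 11.** *A generator $C$ of $L$ is a code iff $\mu(cL\cap c'L)=0$ for all distinct $c,c'\in C$. Consequently, the set $Z_\mu=\{q\mid\mu(L_q\cap L)>0\}$ detects codes.*

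*Proof.* Suppose that $C$ is a code. Lemma 10 and (M2) give $\mu(L)\le1$, so all the measures below are finite. Let $c,c'\in C$ be distinct. From $L=\bigcup_{d\in C}dL$ and (M1) we obtain
$$\mu(L)+\mu(cL\cap c'L)\le\sum_{d\in C}\mu(dL)=C(\lambda)\,\mu(L)\le\mu(L).$$
So the intersection is null.

Suppose that $C$ is not a code. Then some $y\in C^+$ has two factorizations with distinct first factors $c$ and $c'$. Hence $yL\subseteq cL\cap c'L$, and $\mu(yL)=\lambda^{|y|}\mu(L)>0$.

Finally, by (1) and (M1), the set $cL\cap ctL$ is null iff $\mathrm{Tgt}(t)\cap Z_\mu=\emptyset$. ∎

In Example 4 we have $\lambda=1/2$ and $\mu(L)=2/3$. Since $L_{q_1}\cap L=\{b^\omega\}$, we get $Z_\mu=\{q_0,q_2\}$, whereas $Z_\omega=\{q_0,q_1,q_2\}$. The state $q_1$ accounts for the difference between the two problems on this input.

## 6 A FORQ-based Synthesis Algorithm

It remains to replace an arbitrary admissible set by a regular one. We view a set of words as a strategy that marks prefixes.

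**Proposition 12.** *Let $E\subseteq\Sigma^+$ be recognized by a DFA with $N$ states, and let $Z\subseteq Q$. If some set is $(E,Z)$-admissible, then some such set is recognized by a DFA with $N\cdot2^{O(n\log n)}$ states.*

*Proof.* Consider the following game. In round $i=0,1,\dots$, Marker chooses a bit $k_i$ and then Spoiler chooses a letter $a_i$. The prefix $a_0\cdots a_{i-1}$ is *marked* if $k_i=1$. With $w=a_0a_1\cdots$, Marker wins if:

1. every marked prefix belongs to $E$;
2. there are no marked prefixes $c$ and $ct$ with $t\ne\varepsilon$ and $\mathrm{Tgt}(t)\cap Z\ne\emptyset$; and
3. $w\notin L$, or $w\in cL$ for some marked prefix $c$.

Strategies of Marker correspond to sets of words, namely the sets of prefixes that they mark. A strategy is winning iff its set is $(E,Z)$-admissible.

We monitor the three conditions deterministically.

For condition 1 we run the DFA of $E$.

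For condition 2 we maintain the set
$$Y_i=\bigcup_{j<i,\ k_j=1}\mathrm{Tgt}(a_j\cdots a_{i-1}).$$
The set $Y_{i+1}$ consists of the $a_i$-successors of $Y_i$, together with those of $q_I$ if $k_i=1$. The condition is violated when $k_i=1$ and $Y_i\cap Z\ne\emptyset$. A violation of condition 1 or 2 leads to a rejecting sink.

For condition 3 we run two DPAs. The first recognizes the complement of $L$. The second, which we call $\mathcal P$, determinizes the BA with $n+1$ states that waits for some marked prefix and then simulates $\mathcal B$ on the rest of the word. We require that at least one of the two accepts.

The product is a deterministic Rabin automaton with $N\cdot2^{O(n\log n)}$ states and $O(n)$ pairs. Let $\delta$ be its transition function. If Marker wins, she has a positional winning strategy $\sigma$, which assigns a bit to each state. The words marked by $\sigma$ are recognized by the DFA with transitions $p\xrightarrow{a}\delta(p,(\sigma(p),a))$ and final states $\sigma^{-1}(1)$. ∎

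**Theorem 13.** *If the language of a BA with $n$ states is generated by a code (resp. an ω-code), then it is generated by a code (resp. an ω-code) recognized by a DFA with $2^{O(n^2)}$ states.*

*Proof.* Let $C$ be such a generator. Take $E=\mathrm{Env}(C)$, and take $Z=Z_\mu$ (resp. $Z=Z_\omega$). By Propositions 7 and 11 and by (†), the set $C$ is $(E,Z)$-admissible. Proposition 12 gives an admissible set with a DFA of size $2^{O(n^2)}$. By (†) again, this set is a solution. ∎

The bound is explicit, so we obtain the following nondeterministic procedure. It never has to compute $\lambda$ or $\mu$.

> **Input:** a BA $\mathcal B$ with language $L$.
>
> 1. Guess a DFA $\mathcal D$, within the bound of Theorem 13, that recognizes a set $C\subseteq\Sigma^+$.
> 2. Reject if $C$ is not a code (resp. not an ω-code).
> 3. Reject if $C^\omega\not\subseteq L$.
> 4. Reject if $L\not\subseteq CL$.
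> 5. Accept and output $\mathcal D$.

By Lemma 1 and Theorem 13, some guess is accepted iff $L$ has a generator of the required kind.

## 7 Complexity of the Generator Problems

**Theorem 14.** *Given a BA, each of the following questions is NEXPTIME-complete, even over a fixed alphabet of four letters: whether its language has a generator, whether it is generated by a code, and whether it is generated by an ω-code.*

### 7.1 Upper Bound

We show that lines 2–4 take exponential time.

Add to $\mathcal D$ a fresh state $s$ that has the same outgoing transitions as the initial state. Then, for each transition into a final state, add a copy that leads to $s$. Make $s$ the only initial state and the only accepting state, and call the result $\mathcal A$.

Since $\mathcal D$ is deterministic, the paths of $\mathcal A$ from $s$ to $s$ correspond bijectively to the factorizations of finite words over $C$. Likewise, its Büchi-accepting runs correspond bijectively to the factorizations of infinite words. Line 2 is therefore an ambiguity test, which takes polynomial time using the product of $\mathcal A$ with itself.

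Line 3 asks whether $L(\mathcal A)\subseteq L(\mathcal B)$. The FORQ-based inclusion algorithm [7, Section 6] answers this in time polynomial in $|\Sigma|$, the size of $\mathcal A$, and $2^{n^2}$.

For line 4, feeding the marks computed by $\mathcal D$ to the automaton $\mathcal P$ gives a DPA of exponential size for $CL$. Inclusion of a BA in a DPA is decidable in polynomial time.

For unrestricted generators we omit line 2 and use Proposition 7 in place of Theorem 13.

### 7.2 Lower Bound

One reduction handles all three questions. It maps positive instances to languages generated by an ω-code, and negative instances to languages with no generator.

**Tilings.** An instance consists of $\ell\ge1$ in unary, a list of tiles $1,\dots,K-1$ with $K\ge2$, and a horizontal and a vertical adjacency relation on tiles. A *tiling* assigns tiles to the cells of the $2^\ell\times2^\ell$ grid, respects both relations, and puts tile $1$ at the origin. The existence of a tiling is NEXPTIME-complete (see [15, Chapter 20]).

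We write cells as *addresses* in $\{0,1\}^{2\ell}$, each coordinate with its least significant bit first. The *colours* are the tiles together with the extra value $0$. Two coloured addresses $(x,i)$ and $(y,j)$ are *compatible* in either of two cases:

- exactly one of $i,j$ is $0$; or
- both are tiles, and placing $i$ at $x$ and $j$ at $y$ violates neither the origin constraint nor an adjacency constraint.

Compatibility is symmetric and has two further properties.

- **(T1)** For all $(x,i)$ and $y$, some $(y,j)$ is compatible with $(x,i)$. Take $j=0$ if $i\ne0$, and $j=1$ otherwise.
- **(T2)** A map $f$ from addresses to colours is a tiling iff $(x,f(x))$ and $(y,f(y))$ are compatible for all $x,y$. The case $x=y$ excludes the colour $0$.

**The language.** Let $\Sigma=\{0,1,a,b\}$. An *item* is an address or the letter $b$. An infinite word is *well formed* if it can be written as
$$a^{m_0}z_1a^{m_1}z_2a^{m_2}\cdots$$
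where the $z_r$ are items, and where $m_0$ and every $m_r$ with $z_r=b$ is a multiple of $K$ or infinite. There are either infinitely many items, or finitely many followed by $a^\omega$. The decomposition is unique.

When $m_r$ is finite, the colour of an address $z_r$ is $m_r\bmod K$. An address $z_r$ is *linked* if $r\ge3$, $z_{r-1}=b$, and $z_{r-2}$ is an address. An item $z_r$ with $m_r$ finite is *good* if it is one of the following:

- a letter $b$ with $m_r>0$;
- an unlinked address of colour $0$;
- a linked address that is compatible with $z_{r-2}$, each taken with its colour.

Let $L$ be the set of well-formed words that end in $a^\omega$ or have infinitely many good items.

**Lemma 15.** *A BA for $L$ can be built in polynomial time.*

*Proof.* A deterministic automaton of polynomial size checks well-formedness and keeps track of colours and of which addresses are linked. The BA either guesses the start of the final $a^\omega$, or guesses and verifies infinitely many good items in disjoint windows.

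Only compatibility needs an argument. For two tiles it is a conjunction of six implications: two for the origin and four for adjacency. Each states that if the addresses are in a certain position, then the colours satisfy a certain condition. An automaton of polynomial size verifies one implication, either by checking the colours or by refuting the premise. For example, to refute that $y$ is the right neighbour of $x$, it finds an overflow, or guesses a bit where $y$ differs from $x+(1,0)$, computing the carry as it reads $x$. The product of six such automata has polynomial size. ∎

**Lemma 16.** *If $L$ has a generator, then there is a tiling.*

*Proof.* Let $C^\omega=L$. For each address $x$, let $c_x\in C$ be the first factor in some factorization of $bxa^\omega$.

We have $c_x\ne b$, because $b^\omega\notin L$. Moreover $c_xa^\omega\in c_xL\subseteq L$, so $c_x$ does not end strictly inside $x$. Thus $c_x=bxa^m$ for some $m$. Put $f(x)=m\bmod K$.

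For all addresses $x,y$, the word $(c_xc_y)^\omega$ belongs to $L$. None of its letters $b$ is good, and all its addresses except the first are linked. So $(x,f(x))$ and $(y,f(y))$ are compatible. By (T2), $f$ is a tiling. ∎

**Lemma 17.** *If there is a tiling $f$, then $L$ is generated by an ω-code.*

*Proof.* An *opening* is a word $u=z_1a^{m_1}\cdots a^{m_{r-1}}z_r$, with $r\ge1$, that is a prefix of a well-formed word. Its *exit* $e(u)$ is defined as follows.

- If $z_r=b$, then $e(u)=0$ when $u$ contains a good linked address, and $e(u)=K$ otherwise.
- If $r=2$, $z_1=b$ and $z_2$ is an address, then $e(u)=f(z_2)$.
- If $z_r$ is a linked address, then $e(u)$ is the least colour that makes it good. Such a colour exists by (T1).
- For any other address $z_r$, we set $e(u)=0$.

An exponent $m$ following $u$ *takes the exit* if $m$ is infinite or $m\in e(u)+K\mathbb N$. Let $C$ consist of $a^K$ and of all words $ua^{e(u)}$, where $u$ is an opening in which no exponent takes the exit of the opening before it.

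*The cones are disjoint.* The only word of $C$ that starts with $a$ is $a^K$. Let $w\in ua^{e(u)}L$ with $ua^{e(u)}\in C$. Words of $L$ start with an exponent that is a multiple of $K$ or infinite. So the exponent following $u$ in $w$ is the first one that takes its exit. Hence $w$ determines $u$.

*We have $L\subseteq CL$.* Let $w\in L$. If $w$ starts with $a$, then $w\in a^KL$. Otherwise we claim that some exponent of $w$ takes its exit.

This is clear if $w$ ends in $a^\omega$, so suppose that $w$ has infinitely many good items. If some good item $z_r$ with $r\ge3$ is a letter $b$ or an unlinked address, then $m_r$ takes its exit. Otherwise $w$ has two good linked addresses. The letter $b$ just before the later one has exit $0$, and the exponent following that letter takes it.

Cut $w$ at the first exit taken. The prefix belongs to $C$. The suffix is well formed, and goodness is unchanged for all its items except possibly the first two. So the suffix belongs to $L$.

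*We have $C^\omega\subseteq L$.* Every infinite product of words of $C$ is well formed. If it ends in $a^\omega$, we are done. Otherwise the factors $a^K$ change no colour and destroy no good item, so we disregard them. We sort the other factors into three types:

- (α) the words $bxa^{f(x)}$;
- (β) the words whose last item is $b$ or a linked address;
- (γ) the remaining words, whose last item is an unlinked address of colour $0$.

By the definition of exits, a factor of type β contains a good letter $b$ or a good linked address, and this item stays good in the product. So we may assume that only finitely many factors have type β. From some point on, the last item of every factor is then an address.

Beyond that point, the last item of a factor of type γ stays unlinked in the product:

- if the factor has at least three items, being linked depends only on the factor itself;
- if it has two items, the first is an address, since otherwise the factor would have type α;
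- if it has one item, the preceding item is the last one of the previous factor, which is an address.

Thus each such factor contributes a good item. In the remaining case, all but finitely many factors have type α. Then all but finitely many addresses are linked, and they are good by (T2).

By Lemma 1, $C$ is an ω-code generating $L$. ∎

Lemmas 15–17 complete the proof of Theorem 14.

## 8 Discussions

We add some remarks on the origin of the ingredients and on two variants of the problem.

**Origin of the ingredients.** Regular supersets of generators were already obtained in [13], by saturation with a finite congruence. The envelope replaces that congruence by the stem-dependent quasiorders of [7].

The computation in Proposition 11 is the classical argument that the pieces of a self-similar set have null overlaps [8]. What matters here is that it applies to every code generating $L$, regular or not, with a measure fixed in advance.

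Treating an unknown language as a labelling of $\Sigma^*$ is standard for language equations with one-sided concatenation [1], and the step from games to finite-state solutions goes back to Büchi and Landweber [3]. For background on codes see [2], and for the languages of ultimately periodic words that underlie stem and period methods see [4].

**Why one quasiorder per stem?** For deterministic BAs, the dependence on stems puts both problems in EXPTIME.

Indeed, if $\mathcal B$ is deterministic and $C$ is a generator, then $\mathrm{Tgt}(u)$ is a single state $q$ for each $u\in C^*$. The set $\mathrm{Cxt}(\{q\},c)$ takes only $O(n)$ values. The envelope of $C$ is determined by which pairs $(q,\mathrm{Cxt}(\{q\},c))$ occur, so there are only $2^{O(n^2)}$ candidate envelopes.

We try every candidate $E$ and every $Z\subseteq Q$. For each pair we solve the game of Proposition 12, which takes time $2^{O(n^3)}$ up to a polynomial in $|\Sigma|$. If Marker wins, we submit the resulting DFA to lines 2–4 of the algorithm. Saturation with a single congruence would leave, a priori, one candidate for every subset of a monoid of exponential size.

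**Finite generators.** Generation by a *finite* code or ω-code is also decidable in NEXPTIME. In the game, we require Marker to announce at some point that she will place no further mark. This adds one bit to the arena and keeps the objective a Rabin condition. A finite admissible set gives a winning strategy. Conversely, by König's lemma, every winning strategy marks a finite set. The algorithm then checks in addition that $\mathcal D$ recognizes a finite language.

## 9 Conclusion and future work

We showed that generation of an ω-regular language by a code, or by an ω-code, is decidable and NEXPTIME-complete for Büchi automata. Non-regular generators never help: whenever a solution exists, one is recognized by a DFA of singly exponential size. The FORQ supplies a regular bound on the unknown generator, and the measure turns unique factorization into a condition on pairs of prefixes.

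The exact complexity remains open for deterministic automata and for finite generators. It would also be interesting to know whether the characterization of codes by null overlaps extends to ω-visibly pushdown languages.

## References

1. Baader, F., Narendran, P.: Unification of concept terms in description logics. J. Symb. Comput. 31 (2001)
2. Berstel, J., Perrin, D., Reutenauer, C.: Codes and Automata. Cambridge University Press (2010)
3. Büchi, J.R., Landweber, L.H.: Solving sequential conditions by finite-state strategies. Trans. AMS 138 (1969)
4. Calbrix, H., Nivat, M., Podelski, A.: Ultimately periodic words of rational ω-languages. In: MFPS (1993)
5. Devolder, J.: Generators with bounded deciphering delay for rational ω-languages. J. Autom. Lang. Comb. 4 (1999)
6. Devolder, J., Latteux, M., Litovsky, I., Staiger, L.: Codes and infinite words. Acta Cybernetica 11 (1994)
7. Doveri, K., Ganty, P., Mazzocchi, N.: FORQ-based language inclusion formal testing. In: CAV (2022)
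8. Hutchinson, J.E.: Fractals and self similarity. Indiana Univ. Math. J. 30 (1981)
9. Julia, S., Litovsky, I., Patrou, B.: On codes, ω-codes and ω-generators. Inf. Process. Lett. 60 (1996)
10. Julia, S., Tran, V.D.: Reduced languages as ω-generators. In: DLT (2007)
11. Klarlund, N.: Progress measures, immediate determinacy, and a subset construction for tree automata. Ann. Pure Appl. Logic 69 (1994)
12. Litovsky, I.: Prefix-free languages as ω-generators. Inf. Process. Lett. 37 (1991)
13. Litovsky, I., Timmerman, E.: On generators of rational ω-power languages. Theor. Comput. Sci. 53 (1987)
14. Merzenich, W., Staiger, L.: Fractals, dimension, and formal languages. RAIRO Inform. Théor. Appl. 28 (1994)
15. Papadimitriou, C.H.: Computational Complexity. Addison-Wesley (1994)
16. Piterman, N.: From nondeterministic Büchi and Streett automata to deterministic parity automata. Log. Methods Comput. Sci. 3 (2007)
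17. Piterman, N., Pnueli, A.: Faster solutions of Rabin and Streett games. In: LICS (2006)
18. Staiger, L.: On infinitary finite length codes. RAIRO Inform. Théor. Appl. 20 (1986)
19. Tran, V.D., Litovsky, I.: One-relation languages and ω-code generators. In: Mons Theoretical Computer Science Days (2010)
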